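\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\OO}{{\rm O}}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title{Homology of polygon spaces in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the integral homology of the moduli space of closed $n$-gons in $\R^d$ with prescribed side lengths, modulo rotations or modulo all isometries, for every $d\ge2$ and every length vector, generic or not. For $d=2$ this recovers a theorem of Farber and Sch\"utz, which we also refine by determining the whole integral cohomology ring. All torsion in homology is annihilated by $2$ if $d$ is even or the length vector is generic; in the remaining case every finite abelian group occurs. The method is to present the space of polygons with one side fixed, equivariantly and up to suspension, as the cone of an explicit map between wedges of representation spheres.
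\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Let $\ell=(l_1,\dots,l_n)$ be a vector of $n\ge3$ positive real numbers and let $d\ge2$. The shapes of closed polygons in $\R^d$ whose sides have these lengths form the space
$$M_d(\ell)=\Big\{(u_1,\dots,u_n)\in (S^{d-1})^n;\ \sum_{i=1}^n l_iu_i=0\Big\}\Big/\SO(d).$$
Dividing by $\OO(d)$ instead, we obtain a space $\bar M_d(\ell)$. These are the configuration spaces of a closed linkage in $\R^d$. The vector $\ell$ is \emph{generic} if no sum $\pm l_1\pm\dots\pm l_n$ vanishes. For generic $\ell$ the spaces $M_2(\ell)$ and $M_3(\ell)$ are manifolds, while for $d\ge4$ singularities are present in general even then.

M.~Farber and D.~Sch\"utz \cite{FS} found the homology of $M_2(\ell)$ for all $\ell$; the generic case goes back to K.~Walker \cite{Wa}. For generic $\ell$, the Betti numbers of $M_3(\ell)$ are due to A.~Klyachko \cite{Kl}, and J.-Cl.~Hausmann and A.~Knutson \cite{HK} computed the integral cohomology of $M_3(\ell)$ and the mod $2$ cohomology of $\bar M_2(\ell)$. Y.~Kamiyama studied equilateral polygons: the singular space $M_3(\ell)$ in \cite{Ka1}, the space $\bar M_2(\ell)$ in \cite{Ka2}, and the Euler characteristic of $M_4(\ell)$ in \cite{Ka3}.

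The closest earlier work in higher dimensions is that of Sch\"utz \cite{Sc2}, which concerns generic $\ell$. His Morse--Bott spectral sequence collapses rationally for odd $d$, and he derives the Poincar\'e polynomial for $d=5$; for even $d$ he obtains partial information, including Euler characteristics. The integral homology is known for all $d$ when $\ell=(1,\dots,1,n-2)$, since $M_d(\ell)$ is then one of the shape spaces treated by D.~Kendall, D.~Barden, T.~Carne and H.~Le \cite{KBCL}.

In this paper we determine the integral homology of $M_d(\ell)$ and $\bar M_d(\ell)$ with no restriction on $d$ or $\ell$ (Theorem \ref{main}). In the planar case we go on to find the integral cohomology ring, again for all $\ell$ (Theorem \ref{ring}). We do not compute products for $d\ge3$.

The proof rests on a description of the equivariant stable homotopy type of the space of polygons with one side fixed (Theorem \ref{model}). Several of its ingredients have earlier sources. The cycles on which a long set of links is kept parallel come from \cite{FS}; for chains in $\R^d$ see \cite{Ha,FHS2}. One of our two stable splittings is a case of the splitting of polyhedral products \cite{BBCG}. A matrix indexed by short and long sets also governs M.~Franz's computation of the equivariant cohomology of big polygon spaces \cite{Fr}. The cell structure in \S\ref{orbit} is modelled on that of \cite{KBCL}.

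We now introduce the data entering the answer. Write $l_J=\sum_{i\in J}l_i$. A set $J\subset\{1,\dots,n\}$ is \emph{short}, \emph{median} or \emph{long} according as $l_J$ is less than, equal to or greater than half the perimeter. Throughout the paper the links are numbered so that $l_n$ is maximal. We assume that $\{n\}$ is not long, as otherwise there are no polygons. Put $N=\{1,\dots,n-1\}$ and
\begin{align*}
\cS&=\{I\subset N;\ I\cup\{n\}\text{ is short}\},&\cK&=\cS\cup\cM,\\
\cM&=\{I\subset N;\ I\cup\{n\}\text{ is median}\},&\cL&=\{A\subset N;\ A\text{ is long}\}.
\end{align*}
As in \cite{FS}, $a_k$ and $b_k$ count the $k$-element members of $\cS$ and of $\cM$; they are zero for $k<0$. Let
$$b=|\cM|,\qquad c_k=\sum_{j=0}^{k-1}(a_j+b_j-a_{n-2-j}).$$
Let $Q_k$ be the matrix with rows indexed by the sets $I\subset N$, $|I|<k$, and columns indexed by the sets $L\in\cM$, whose entry is $1$ if $I\subset L$ and $0$ otherwise. Denote by $\rho_k$ its rank, by $\bar\rho_k$ its rank modulo $2$, and by $T_k$ the torsion subgroup of its cokernel. For generic $\ell$ all of $b_k$, $b$, $\rho_k$, $\bar\rho_k$, $T_k$ vanish.

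Divide the positive integers into blocks $\{1,2\},\{3,4\},\dots$. An element of a finite set $\mu$ of positive integers is \emph{single} if the other element of its block is not in $\mu$. We say that $\mu$ has
\begin{itemize}
\item \emph{type I} if it has no single elements;
\item \emph{type II} if its smallest single element is odd and equals $\max\mu$;
\item \emph{type III} if its smallest single element is odd and less than $\max\mu$.
\end{itemize}
Write $\|\mu\|$ for the sum of the elements of $\mu$, and put $\max\emptyset=0$. Let $\cH(\mu;k,p)$ be the graded group concentrated in degrees $p-1$ and $p$ given by the following table, where $\Z_2=\Z/2\Z$. If $\mu$ has none of the three types, put $\cH(\mu;k,p)=0$.
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
\text{type of }\mu&\text{degree }p-1&\text{degree }p\\ \hline
{\rm I}&\Z^{c_k-\rho_k}\oplus T_k&\Z^{b-\rho_k}\\
{\rm II}&\Z^{a_{n-2-k}}\oplus\Z_2^{\,c_k-\bar\rho_k-a_{n-2-k}}&\Z^{a_k+b_k}\oplus\Z_2^{\,b-\bar\rho_{k+1}}\\
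{\rm III}&\Z_2^{\,c_k-\bar\rho_k}&\Z_2^{\,b-\bar\rho_k}
\end{array}$$
All entries vanish for $k\ge n-1$, so the sums below are finite.

\begin{theorem}\label{main}
Let $\ell$ be a length vector, generic or not.

{\rm(a)} For every $d\ge3$,
\begin{equation}\label{so}
\tilde H_*(M_d(\ell);\Z)\cong\bigoplus_{s\ge2}\ \bigoplus_{|\mu|=d-3}\cH\big(\mu;\ s+\max\mu,\ (d-1)s-1+\|\mu\|\big).
\end{equation}

{\rm(b)} For every $d\ge2$,
\begin{equation}\label{o}
\tilde H_*(\bar M_d(\ell);\Z)\cong\bigoplus_{|\mu|=d-1}\cH\big(\mu;\ 1+\max\mu,\ d-1+\|\mu\|\big).
\end{equation}

{\rm(c)} The space $M_2(\ell)$, with a disjoint base point added, is stably homotopy equivalent to a wedge of spheres, of which $a_k+b_k+a_{n-3-k}$ have dimension $k$.
\end{theorem}

Taking homology in (c) gives Theorem 1 of \cite{FS}. For even $d$ the sets $\mu$ have odd cardinality, so type I does not occur. A set of type II with $2r+1$ elements consists of a number $2j-1$ and $r$ of the first $j-1$ blocks, and the $i$-th block has sum $4i-1$. This gives the following consequence, in which $\genfrac{[}{]}{0pt}{}{j}{r}_q$ is the Gaussian binomial coefficient.

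\begin{corollary}\label{even}
If $d$ is even or $\ell$ is generic, the torsion in the homology of $M_d(\ell)$ and of $\bar M_d(\ell)$ is annihilated by $2$. For $d=2r+4\ge4$ and any $\ell$, the Poincar\'e polynomial of $M_d(\ell)$ is
$$1+\sum_{s\ge2}\sum_{j>r}t^{(d-1)s+2j-3+r(2r+1)}\genfrac{[}{]}{0pt}{}{j-1}{r}_{t^4}\big(a_{n-2-k}+(a_k+b_k)\,t\big),$$
where $k$ stands for $s+2j-1$.
\end{corollary}

Theorem \ref{main} is proved in \S\ref{proofmain}. Here are some special cases.

\begin{example}
For $d=3$ only $\mu=\emptyset$ appears in (\ref{so}), and for $s\ge2$ we get
$$H_{2s-2}(M_3(\ell))\cong\Z^{c_s-\rho_s}\oplus T_s,\qquad H_{2s-1}(M_3(\ell))\cong\Z^{b-\rho_s}.$$
For generic $\ell$ this is the formula of \cite[Corollary 4.3]{HK}. For the equilateral hexagon we have $a_0=1$, $a_1=5$, $b_2=10$, $\rho_2=5$ and $\rho_3=10$. The Betti numbers are therefore $1,0,1,5,6,0,1$.
\end{example}

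\begin{example}
For $d=4$ the sum (\ref{so}) has one term of type II for each $s\ge2$ and $j\ge1$, with $k=s+2j-1$ and $p=3s+2j-2$. For $n=6$ only $(k,p)=(3,6)$ and $(4,9)$ contribute. The nonzero reduced groups are $H_5=\Z_2$, $H_8=\Z$ for the shape space $\ell=(1,1,1,1,1,4)$, and $H_5=\Z^5\oplus\Z_2$, $H_8=\Z$ for the equilateral hexagon.
\end{example}

\begin{example}
For planar polygons modulo isometries, (\ref{o}) says that for $j\ge1$
\begin{align*}
H_{2j-1}(\bar M_2(\ell))&\cong\Z^{a_{n-2-2j}}\oplus\Z_2^{\,c_{2j}-\bar\rho_{2j}-a_{n-2-2j}},\\
H_{2j}(\bar M_2(\ell))&\cong\Z^{a_{2j}+b_{2j}}\oplus\Z_2^{\,b-\bar\rho_{2j+1}}.
\end{align*}
The equilateral pentagon has $a_0=1$ and $a_1=4$. Thus $H_1=\Z^4\oplus\Z_2$ and $H_2=0$, and $\bar M_2(\ell)$ is the non-orientable surface of genus $5$.
\end{example}

\section{Cup products and torsion}

Let $x_i\in H^1(M_2(\ell);\Z)$, $i\in N$, be the class defined by the angle between the links $i$ and $n$. For a sequence $I=(i_1,\dots,i_k)$ put $x_I=x_{i_1}\cdots x_{i_k}$. Farber, Hausmann and Sch\"utz \cite{FHS1} determined the subring generated by the $x_i$. For generic $\ell$, Sch\"utz \cite{Sc1} described the rational cohomology as a module over this subring, and he computed further products for special length vectors in his proof of Walker's conjecture. D.~Davis \cite{Da} obtained a description of the rational ring which is complete in many cases. The next theorem gives all products, over the integers, for all $\ell$.

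We regard members of $\cK$ and $\cL$ as sequences by ordering them. In a basis, each set is taken with one ordering, chosen arbitrarily.

\begin{theorem}\label{ring}
For every $\ell$ there are classes $y_A\in H^{|A|-2}(M_2(\ell);\Q)$, $A\in\cL$, alternating in the ordering of $A$, with the following properties.

{\rm(a)} The classes $x_I$, $I\in\cK$, and $y_A$, $A\in\cL$, form a basis of $H^*(M_2(\ell);\Q)$, and $x_I=0$ for $I\notin\cK$.

{\rm(b)} One has $y_Ax_i=0$ for $i\in A$, and $y_Ax_i=y_{(A,i)}$ for $i\notin A$.

{\rm(c)} Any two members of $\cL$ can be ordered as $A=(i,j,A')$ and $B=(i,j,B')$, and then
$$y_Ay_B=\tfrac14\,x_{A'}x_{B'}.$$

{\rm(d)} The ring $H^*(M_2(\ell);\Z)$ is the subring of $H^*(M_2(\ell);\Q)$ with $\Z$-basis
$$x_I\quad(I\in\cK),\qquad z_A=y_A+\frac12\sum_{I\subset A,\ |I|=|A|-2}x_I\quad(A\in\cL).$$
\end{theorem}

\begin{example}
Let $\ell=(1,1,1,3,3,4)$. Then $x_4=x_5=x_1x_2x_3=0$, and $H^1(M_2(\ell);\Z)$ has the basis $\xi^\pm_i=y_{(4,5,i)}\pm\frac12x_i$, $i=1,2,3$. Theorem \ref{ring} gives $\xi_i^+\xi_j^-=0$ for all $i,j$, and $\xi_1^\pm\xi_2^\pm\xi_3^\pm=y_{(4,5,1,2,3)}$. This is the cohomology ring of the connected sum of two $3$-tori.
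\end{example}

Corollary \ref{even} leaves open what torsion can occur when $d$ is odd and $\ell$ is not generic. There is no restriction at all, so the groups $T_k$ cannot be dropped from Theorem \ref{main}.

\begin{theorem}\label{torsion}
Let $d\ge3$ be odd. Every finite abelian group is a direct summand of $H_{(d+1)(d-2)/2}(M_d(\ell);\Z)$ for some length vector $\ell$.
\end{theorem}

These two theorems are proved in \S\ref{last}.

\section{Orbit spaces of representation spheres}\label{orbit}

Put $m=d-1$ and $U=\R^m$. In this section $G$ is either $\OO(m)$ with $m\ge1$, or $\SO(m)$ with $m\ge2$. For a vector space $E$ let $S^E$ be its one-point compactification, based at $\infty$. We abbreviate $U\otimes\R^k$ to $kU$ and consider the spaces
$$P_k=S^{kU}/G,\qquad P_0\subset P_1\subset P_2\subset\cdots.$$
For $G=\SO(m)$ they are suspensions of shape spaces, whose homology is computed in \cite{KBCL}. We need to control the inclusions as well, at the level of chains.

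Consider a chain complex $\Gamma$ with a homogeneous $\Z$-basis whose elements carry \emph{weights}, such that the span $\Gamma(k)$ of the elements of weight $\le k$ is a subcomplex for each $k$. The following complexes will serve as building blocks. In the first three, $\beta$ has degree $p$ and weight $k$.
\begin{itemize}
\item $E_{\rm I}(k,p)$ has the single generator $\beta$.
\item $E_{\rm II}(k,p)$ has generators $\alpha,\beta$ with $\partial\alpha=2\beta$, and $\alpha$ has weight $k+1$.
\item $E_{\rm III}(k,p)$ has generators $\alpha,\beta$ with $\partial\alpha=2\beta$, and $\alpha$ has weight $k$.
\item $E_0$ has generators $\alpha,\beta$ with $\partial\alpha=\beta$, where $\beta$ has degree and weight $0$ and $\alpha$ has degree and weight $1$.
\item A \emph{trivial pair} has generators $\alpha,\beta$ of equal weight with $\partial\alpha=\beta$.
\end{itemize}

\begin{proposition}\label{cells}
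The spaces $P_k$ have compatible finite CW structures. Their reduced cellular chain complexes $\Gamma(k)$ filter a complex $\Gamma$ which, as a filtered complex, is the direct sum of $E_0$, of trivial pairs, and of one complex $E_t(k,p)$ for each term $\cH(\mu;k,p)$ with $\mu$ of type $t\in\{{\rm I,II,III}\}$. Here the terms are those of {\rm(\ref{so})} if $G=\SO(m)$, and those of {\rm(\ref{o})} if $G=\OO(m)$.
\end{proposition}

\begin{proof}
View points of $kU$ as $m\times k$ matrices. The \emph{pivots} $\lambda_1>\lambda_2>\cdots$ of a matrix are the indices of the columns which are not in the span of the later columns. We put $\lambda_i=0$ when $i$ exceeds the rank. We shall use the following remark:
\begin{itemize}
\item[($*$)] if $\nu_1\ge\dots\ge\nu_m$ and the $i$-th row vanishes beyond position $\nu_i$ for each $i$, then $\lambda_i\le\nu_i$ for each $i$.
\end{itemize}
Indeed, the columns beyond $\nu_i$ span a space of dimension less than $i$. Let $\R^j_+$ be the open half-space of rows whose last nonzero entry is positive and stands in position $j$.

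\smallskip
\emph{Cells for $G=\OO(m)$.} Apply the Gram--Schmidt process to the pivot columns. It shows that an orbit of rank $r$ with pivots $\lambda_1,\dots,\lambda_r$ contains exactly one matrix whose $i$-th row lies in $\R_+^{\lambda_i}$ for $i\le r$ and whose other rows vanish. These orbits form a cell
$$e_\lambda\cong\R_+^{\lambda_1}\times\dots\times\R_+^{\lambda_r}$$
of dimension $\sum\lambda_i$. It lies in $P_k$ exactly when $\lambda_1\le k$, so we give it weight $\lambda_1$. The cell $e_\emptyset$ is the origin, and $\infty$ is a further vertex. For $r\geq 1$ the one-point compactification of the corresponding product of closed half-spaces is a disc. It provides a characteristic map, since by ($*$) its boundary goes to cells of lower dimension.

Consider the face on which the entry in position $\lambda_i$ of the $i$-th row vanishes. There are three cases.
\begin{enumerate}
\item If $\lambda_i=1$, the face covers once the cell obtained by deleting $\lambda_i$. The incidence number is $\pm1$.
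\item If $\lambda_i-1=\lambda_{i+1}\ge1$, both the $i$-th and the $(i+1)$-st pivot drop. The dimension drops by at least $2$ and the face contributes nothing.
\item If $\lambda_i-1>\lambda_{i+1}$, the face covers twice the cell obtained by lowering $\lambda_i$ by $1$. Its two halves are identified by changing the sign of the $i$-th row, so the incidence number is $\pm(1+(-1)^{\lambda_i-1})$.
\end{enumerate}

\emph{Cells for $G=\SO(m)$.} For orbits of rank at most $m-2$ we use the same cells. For a matrix of rank at least $m-1$ put $s=\lambda_{m-1}$. A unique rotation brings its $i$-th row into $\R_+^{\lambda_i}$ for all $i\le m-1$, and the last row then becomes an arbitrary vector of $\R^{s-1}$. We obtain cells
$$e_\lambda\cong\R_+^{\lambda_1}\times\dots\times\R_+^{\lambda_{m-1}}\times\R^{s-1}$$
of weight $\lambda_1$. The face belonging to row $m-1$ is as in (1) if $s=1$. If $s\ge2$ it contributes nothing, because lowering $s$ lowers the dimension by at least $2$. The other faces are as in (2) and (3), except that in (3) we must change the sign of the last row together with the $i$-th. The incidence number becomes $\pm(1+(-1)^{\lambda_i-s})$.

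\smallskip
\emph{The decomposition.} Let $\Gamma'$ be spanned by the cells $e_\lambda$ and $e_{\lambda\cup\{1\}}$, where $\lambda$ is a set of integers $\ge2$ with at most $m-1$ elements for $\OO(m)$, and at most $m-2$ elements for $\SO(m)$. Let $\Gamma''$ be spanned by the other cells. The incidence numbers show that both are subcomplexes.

In $\Gamma'$ replace each basis element $e_\lambda$, $1\notin\lambda$, by $\partial e_{\lambda\cup\{1\}}$. The latter is $\pm e_\lambda$ plus a combination of cells having $1$ as a pivot and of weight at most that of $e_\lambda$. So this change of basis respects the filtration. It splits $\Gamma'$ into $E_0$, coming from $\lambda=\emptyset$, and trivial pairs.

For $\OO(m)$ the cells of $\Gamma''$ are given by $\lambda=\mu+1$ with $|\mu|=m$. They have weight $1+\max\mu$ and dimension $m+\|\mu\|$. For $\SO(m)$ they are given by $\lambda=(\mu+s)\cup\{s\}$ with $s\ge2$ and $|\mu|=m-2$. They have weight $s+\max\mu$ and dimension $ms-1+\|\mu\|$, and the boundary operator preserves $s$. Fix $s$ in the second case, and in both cases denote the cell by $g_\mu$. Then
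$$\partial g_\mu=\sum\pm2\,g_{\mu'},$$
where $\mu'$ runs over the sets obtained from $\mu$ by lowering one even single element by $1$.

If $\mu$ has type I, then $g_\mu$ is a cycle. If $\mu$ has type II or III, let $2j-1$ be its smallest single element and let $\nu$ be obtained by raising this element to $2j$. This is a bijection onto the sets whose smallest single element is even. Put $\alpha=g_\nu$ and $\beta=\frac12\partial g_\nu$. Then $\beta$ is a cycle, equal to $\pm g_\mu$ plus a combination of cells $g_{\nu'}$ for which the smallest single element of $\nu'$ is $2j$. Such further terms occur only for type III, and then $\max\nu'\le\max\nu=\max\mu$. Hence replacing each such $g_\mu$ by its $\beta$ is a change of basis which respects the filtration. The weight of $\alpha$ exceeds that of $g_\mu$ by $1$ for type II and equals it for type III. This gives the stated summands.
\end{proof}

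\section{A stable model for the closed robot arm}\label{arm}

Write $\R^d=U\oplus\R e$ with $e$ a unit vector, and let $S\subset\R^d$ be the unit sphere. The group $\OO(m)$ acts on the configuration space $W=S^{N}$ of a robot arm with links $l_1,\dots,l_{n-1}$; here $S^N$ is the product of $n-1$ copies of $S$. Put
$$F(u)=\sum_{i\in N}l_iu_i,\qquad h(u)=\langle F(u),e\rangle,$$
$$C=F^{-1}(l_ne),\qquad V=h^{-1}[l_n,\infty).$$
Rotating the last side of a polygon to $-e$, we see that
$$M_d(\ell)=C/\SO(m),\qquad\bar M_d(\ell)=C/\OO(m).$$

The maximality of $l_n$ is used through the following observation.

\begin{lemma}\label{two}
Let $A,B\in\cL$ and $I\in\cK$. Then $|A-I|\ge2$ and $|A\cap B|\ge2$.
\end{lemma}

\begin{proof}
For every $j\in A$ the set $(A-\{j\})\cup\{n\}$ is long. It is therefore not contained in $I\cup\{n\}$, and it meets $B$.
\end{proof}

We work with based $\OO(m)$-spaces having the equivariant homotopy type of finite $\OO(m)$-CW complexes. Compact semialgebraic invariant subsets of a representation admit such structures, compatibly with closed invariant semialgebraic subsets \cite{PS}. This covers all the spaces and pairs in this section. A \emph{stable map} $X\to Y$ is an element of the direct limit of the sets of equivariant homotopy classes $[\Sigma^rX,\Sigma^rY]$. Here $\Sigma$ is the ordinary suspension, with trivial action on the new coordinate. Stable maps form an additive category in which the wedge is the direct sum and the smash product is biadditive.

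A stable map is invertible if it induces isomorphisms on the integral homology of the fixed sets of all closed subgroups. Indeed, after two suspensions these fixed sets are simply connected, and an equivariant map of equivariant CW complexes which is a homotopy equivalence on all fixed sets is an equivariant homotopy equivalence \cite[Chapter II, \S2]{tD}.

\begin{theorem}\label{model}
The space $\Sigma C_+$ is stably $\OO(m)$-equivalent to the mapping cone of the stable map
$$\Phi:\bigvee_{I\in\cK}S^{|I|U}\longrightarrow\bigvee_{A\in\cL}S^{(|A|-1)U}$$
whose $(A,I)$-component is the standard inclusion if $I\subset A$, and zero otherwise.
\end{theorem}

We shall split $V_+$ and $V/C$ into spheres and then compute the projection $V_+\to V/C$. The fixed set of a subgroup in any of these spaces is the space of the same kind built from the fixed subspace of $U$. It will therefore be enough to know ordinary homology, provided that we do so for all $m\ge0$.

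For $I\subset N$ let $W_I\subset W$ be the product of spheres on which $u_i=e$ for all $i\notin I$. Let $p_I\in W_I$ be the point with $u_i=-e$ for all $i\in I$. Since $h(p_I)=l_{N-I}-l_I$, we have $p_I\in V$ exactly when $I\in\cK$, and $p_I$ lies in $V^\circ=h^{-1}(l_n,\infty)$ exactly when $I\in\cS$.

\begin{lemma}\label{basis}
Let $m\ge1$. The classes $[W_I]$, $I\in\cK$, form a basis of $H_*(V;\Z)$, and the classes $[W_I]$, $I\in\cS$, form a basis of $H_*(V^\circ;\Z)$.
\end{lemma}

\begin{proof}
The function $-h$ is a sum of height functions on the factors of $W$. It is a Morse function with critical points $p_I$ of index $m|I|$. On the closed orientable manifold $W_I$, of dimension $m|I|$, it has a unique maximum, which is nondegenerate and located at $p_I$. Thus $W_I$ completes the cell attached at $p_I$ to a cycle, and the claim follows by induction over the critical levels. If $-l_n$ is itself a critical value, we also use that $V$ is a deformation retract of a slightly larger sublevel set \cite[Remark 3.4]{Mi}.
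\end{proof}

Let $\sigma:S\to S^U$ be the stereographic projection, with $\sigma(e)=0$ and $\sigma(-e)=\infty$. For $A\subset N$ put
$$D_A=\R^A/\R(1,\dots,1),\qquad\Delta_A=\{u\in W;\ u_i=u_j\text{ for all }i,j\in A\}.$$
Let $O_A\subset W$ be the open set on which at least two of the $u_i$, $i\in A$, differ from $-e$. Define
$$\theta_A:O_A\to S^{U\otimes D_A}$$
as follows: $\theta_A(u)$ is the class of $(\sigma(u_i))_{i\in A}$ if all these are finite, and $\infty$ otherwise. This map is continuous, because at each point of $O_A$ some $\sigma(u_j)$, $j\in A$, is finite. It is equivariant, and $\theta_A^{-1}(0)=\Delta_A\cap O_A$.

Suppose that $A\in\cL$. If $u\in V$ and $I=\{i;\,u_i=-e\}$, then $h(p_I)\ge h(u)\ge l_n$, so $I\in\cK$. Hence $V\subset O_A$ by Lemma \ref{two}. Since $A$ is long, $C\cap\Delta_A=\emptyset$. We compose $\theta_A$ with a radial map, homotopic to the identity, which is the identity near $0$ and sends the complement of a small ball to $\infty$. The result is a map
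$$\bar\theta_A:V/C\to S^{U\otimes D_A}.$$

\begin{lemma}\label{dual}
For every $m\ge0$, the pull-backs under $\bar\theta_A$, $A\in\cL$, of the generators of $\tilde H^*(S^{U\otimes D_A};\Z)$ form a basis of $H^*(V,C;\Z)$.
\end{lemma}

\begin{proof}
Complementation in $N$ is a bijection between $\cL$ and $\cS$. If $m=0$, then $V-C=\{p_J;\,J\in\cS\}$, and $\bar\theta_A(p_J)=0$ exactly when $J\subset N-A$. The matrix of this relation is unitriangular, and the claim follows.

Let $m\ge1$ and put $V_0=F^{-1}([l_n,\infty)e)$. For a unit vector $v$ with $\langle v,e\rangle>0$, let $R_v$ be the rotation in the plane of $v$ and $e$ which takes $v$ to $e$; in particular $R_e=1$. Rotating $u\in V$ gradually to $R_{F(u)/|F(u)|}u$ does not decrease $h$. This gives a deformation retraction of $V$ onto $V_0$, which restricts to a deformation retraction of $V^\circ$ onto $V_0-C$.

The map $F/|F|$ on the open set $\{|F|>l_n\}$ is $\SO(d)$-equivariant. So it is a submersion to $S$, and it remains one when restricted to $\Delta_A$. Its fibre over $e$ is $V_0-C$. Hence $V_0-C$ is an orientable manifold transversal to $\Delta_A$. By Poincar\'e duality
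$$H^*(V,C)\cong H^*(V_0,C)\cong H^*_c(V_0-C)\cong H_{m(n-2)-*}(V_0-C),$$
and the class defined by $\bar\theta_A$ corresponds to the class of the compact submanifold $V_0\cap\Delta_A$.

Put $J=N-A$. The retraction maps $W_J$ into $V_0\cap\Delta_A$. Conversely, let $u\in V_0\cap\Delta_A$ and let $v$ be the common direction of the links in $A$. Then $\langle v,e\rangle>0$ because $l_A>l_J$, and $R_vu\in W_J$. The two maps are mutually inverse, since $R_{R_ve}=R_v^{-1}$. So $[V_0\cap\Delta_A]$ corresponds to $\pm[W_J]\in H_*(V^\circ)$, and these classes form a basis by Lemma \ref{basis}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
By Lemma \ref{dual}, the maps $\bar\theta_A$ are the components of a stable equivalence
$$V/C\to\bigvee_{A\in\cL}S^{U\otimes D_A}.$$

Let $\varepsilon:S_+\to S^0$ be the map collapsing $S$ to the point which is not the base point. Then $(\varepsilon,\sigma):S_+\to S^0\vee S^U$ is a stable equivalence, as one checks on fixed sets. Hence there is a stable map $\eta:S^U\to S_+$ with
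\begin{equation}\label{eta}
\varepsilon\eta=0,\qquad\sigma\eta=1.
\end{equation}
For $I\in\cK$ the smash product of $|I|$ copies of $\eta$ gives
$$\eta_I:S^{U\otimes\R^I}\to(W_I)_+\subset V_+.$$
On a fixed set where the fixed subspace of $U$ is nonzero, $\eta_I$ represents the fundamental class of $W_I$. On a fixed set where this subspace is zero, $V$ becomes the finite set $\{p_I;\,I\in\cK\}$, and $\eta_I$ represents $\sum_{J\subset I}(-1)^{|J|}[p_J]$. In both cases we get a basis of homology, by Lemma \ref{basis} and by triangularity respectively. So the $\eta_I$ are the components of a stable equivalence
$$\bigvee_{I\in\cK}S^{U\otimes\R^I}\to V_+.$$

The mapping cone of $V_+\to V/C$ is $\Sigma C_+$, so it remains to compute $\theta_A\eta_I$. On $W_I$ we have $\sigma(u_i)=0$ for $i\notin I$. Therefore the restriction of $\theta_A$ to $(W_I)_+$ is the composite
$$(W_I)_+\longrightarrow S^{U\otimes\R^{I\cap A}}\longrightarrow S^{U\otimes D_A}.$$
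The first map is the smash product of $\sigma$ on the factors in $I\cap A$ and of $\varepsilon$ on the factors in $I-A$. The second is induced by the linear injection $\R^{I\cap A}\to D_A$. By (\ref{eta}), $\theta_A\eta_I$ is zero if $I\not\subset A$, and is induced by this injection if $I\subset A$. In the latter case $|I|<|A|-1=\dim D_A$ by Lemma \ref{two}. The space of linear injections $\R^{|I|}\to\R^{|A|-1}$ is then connected, so $\theta_A\eta_I$ is equivariantly homotopic to the standard inclusion.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

For $d=2$ we have $M_2(\ell)=C$. If we forget the group action, every component of $\Phi$ is null-homotopic, being zero or an inclusion of a sphere into a sphere of higher dimension. Thus $C_+$ is stably the wedge of the spheres $S^{|I|}$, $I\in\cK$, and $S^{|A|-2}$, $A\in\cL$. Passing to complements shows that $\cL$ has $a_{n-2-k}$ members of cardinality $k+1$. This proves (c).

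For (a) and (b) let $G$ be $\SO(m)$ and $\OO(m)$ respectively. Passing to $G$-orbits commutes with ordinary suspensions, wedges and mapping cones. By Theorem \ref{model}, $H_j(C/G)$ is therefore the homology in degree $j+1$ of the cone of the chain map
\begin{equation}\label{chain}
\bigoplus_{I\in\cK}\Gamma(|I|)\longrightarrow\bigoplus_{A\in\cL}\Gamma(|A|-1)
\end{equation}
whose $(A,I)$-component is the inclusion if $I\subset A$, and zero otherwise. Here $\Gamma$ is the complex of Proposition \ref{cells}. The map (\ref{chain}) is a direct sum over the summands of $\Gamma$, so we may treat them one at a time.

Let $X_k$ be the free abelian group on the sets $I\in\cK$ with $|I|\ge k$, and $Y_k$ the free abelian group on the sets $A\in\cL$ with $|A|\ge k+1$. Define
$$\phi_k:X_k\to Y_k,\qquad\phi_k(I)=\sum_{A\in\cL,\ A\supset I}A.$$
A generator of $\Gamma$ of weight $k$ contributes $X_k$ to the source of (\ref{chain}) and $Y_k$ to the target, and the map between them is $\phi_k$. Note that
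\begin{equation}\label{ranks}
X_k/X_{k+1}\cong\Z^{a_k+b_k},\qquad Y_k/Y_{k+1}\cong\Z^{a_{n-2-k}},\qquad\phi_k(X_k)\subset Y_{k+1},
\end{equation}
the last by Lemma \ref{two}.

\begin{lemma}\label{smith}
One has $\ker\phi_k\cong\Z^{b-\rho_k}$ and $\coker\phi_k\cong\Z^{c_k-\rho_k}\oplus T_k$. The kernel and the cokernel of $\phi_k\otimes\Z_2$ have dimensions $b-\bar\rho_k$ and $c_k-\bar\rho_k$.
\end{lemma}

\begin{proof}
Restrict $\phi_0$ to the span of $\cS$, and index $\cL$ by the complements $J=N-A\in\cS$. The $(J,I)$-entry of this restriction is $1$ if $I\cap J=\emptyset$ and $0$ otherwise, that is, it equals $\sum_{L\subset I\cap J}(-1)^{|L|}$. Since $\cS$ is closed under taking subsets, the matrix is a product of two unitriangular matrices and a diagonal matrix of signs. Hence the span of $\cS$ is mapped isomorphically onto $Y_0$.

For $L\in\cM$ put $\zeta_L=\sum_{I\subset L}(-1)^{|I|}I\in X_0$. Then $\phi_0(\zeta_L)$ is the sum of all $A\in\cL$ disjoint from $L$. There are no such $A$, because a long set meets the median set $L\cup\{n\}$. All proper subsets of $L$ lie in $\cS$, so the $\zeta_L$ together with $\cS$ form a basis of $X_0$. Thus $\phi_0$ is onto, and the $\zeta_L$ form a basis of its kernel.

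The induced map $\psi:X_0/X_k\to Y_0/Y_k$ is a surjection of free groups. By (\ref{ranks}) its kernel is a direct summand of rank $c_k$. The snake lemma gives an exact sequence
$$0\to\ker\phi_k\to\Z^{\cM}\to\ker\psi\to\coker\phi_k\to0.$$
The matrix of the map $\Z^\cM\to\ker\psi\subset X_0/X_k$ is $Q_k$, up to the signs of the rows and the omission of zero rows. This proves the first claim. The same argument over $\Z_2$ proves the second.
\end{proof}

A summand $E_{\rm I}(k,p)$ contributes $\ker\phi_k$ to $H_p(C/G)$ and $\coker\phi_k$ to $H_{p-1}(C/G)$. By Lemma \ref{smith} this is the first row of the table.

Every other summand has the form $\partial\alpha=r\beta$ with $r\in\{1,2\}$, where $\beta$ has degree $p$ and weight $k$, and $\alpha$ has weight $k'\in\{k,k+1\}$. Its parts in the source and in the target of (\ref{chain}) have injective differentials, so they may be replaced by the cokernels of these differentials. Hence the summand contributes the kernel, in degree $p$, and the cokernel, in degree $p-1$, of the map
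\begin{equation}\label{quot}
X_k/rX_{k'}\longrightarrow Y_k/rY_{k'}
\end{equation}
induced by $\phi_k$.

For a trivial pair both groups vanish. For $E_0$ we have $X_0/X_1=\Z$ and $Y_0/Y_1=0$. So $E_0$ contributes $\Z$ in degree $0$, which disappears in reduced homology. For $E_{\rm III}(k,p)$ the map (\ref{quot}) is $\phi_k\otimes\Z_2$, and Lemma \ref{smith} gives the third row of the table.

For $E_{\rm II}(k,p)$, by (\ref{ranks}) the map (\ref{quot}) has the form
$$\Z^{a_k+b_k}\oplus(X_{k+1}\otimes\Z_2)\longrightarrow\Z^{a_{n-2-k}}\oplus(Y_{k+1}\otimes\Z_2),$$
and its image lies in the second summand. As the image is finite, the kernel has rank $a_k+b_k$. The torsion subgroup of the kernel is $\ker(\phi_{k+1}\otimes\Z_2)$, of dimension $b-\bar\rho_{k+1}$. The cokernel is the sum of $\Z^{a_{n-2-k}}$ and a vector space over $\Z_2$. Its reduction modulo $2$ is $\coker(\phi_k\otimes\Z_2)$, so this vector space has dimension $c_k-\bar\rho_k-a_{n-2-k}$. We have obtained the second row of the table.

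Summing over the summands listed in Proposition \ref{cells} gives (\ref{so}) and (\ref{o}). \qed

\section{Proofs of Theorems \ref{ring} and \ref{torsion}}\label{last}

\begin{proof}[Proof of Theorem \ref{ring}]
Let $d=2$, so that $M_2(\ell)=C$. We identify the circle $S$ with $\R\cup\{\infty\}$ by means of $\sigma$ and orient it accordingly. Then $x_i$ is the pull-back of the generator of $H^1(S)$ under the coordinate $u_i$, and the reflection $\tau$ changes the sign of all coordinates.

Following \cite{FHS1}, we call a class of degree $k$ \emph{balanced} if $\tau^*$ multiplies it by $(-1)^k$. We call it \emph{anti-balanced} if $\tau^*$ multiplies it by $(-1)^{k+1}$. The exact sequence of a pair gives the following principle:
\begin{itemize}
\item[($**$)] if $(O,O')$ is a $\tau$-invariant pair and $H^*(O;\Q)$ is balanced, then an anti-balanced class in $H^*(O';\Q)$ is determined by its coboundary in $H^{*+1}(O,O';\Q)$.
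\end{itemize}
We use the sign convention $\delta(yx)=\delta(y)x$ for classes $x$ defined on $O$.

Suppose that $O\subset W$ consists of the points whose set of infinite coordinates belongs to a given family of sets, closed under taking subsets. Then $O$ is the union of the open sets $S^I\times\R^{N-I}$ with $I$ in the family. By the Mayer--Vietoris sequence it has the cohomology of the union of the tori $W_I$. So the classes $x_I$, with $I$ in the family, form a basis of $H^*(O;\Z)$, and this group is balanced. In particular this applies to $O_A$.

\smallskip
\emph{The classes $y_A$.} Let $A=(i_1,\dots,i_q)$ be any sequence of $q\ge2$ distinct indices, and put $O'_A=O_A-\Delta_A$. The submanifold $\Delta_A\cap O_A\cong\R\times S^{N-A}$ is closed in $O_A$. Let $t_A\in H^{q-1}(O_A,O'_A;\Z)$ be its Thom class for the normal coordinates
$$u_{i_2}-u_{i_1},\ \dots,\ u_{i_q}-u_{i_1}.$$
This is the pull-back of a generator under $\theta_A$. It is alternating in $A$, and it is balanced because $\tau$ acts on the normal coordinates by $-1$.

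The pair $(O_A,O_A')$ and the class $t_A$ are pulled back from the torus $S^A$. There $O_A$ has no cohomology above degree $q-2$. Hence $t_A=\delta z$ for an integral class $z$ pulled back from the corresponding subset of $S^A$. Put
$$y_A=\tfrac12\big(z+(-1)^{q-1}\tau^*z\big)\in H^{q-2}(O'_A;\Q).$$
By ($**$) this is the unique anti-balanced class with $\delta y_A=t_A$. For $A=(i,j)$ the set $O'_{(i,j)}$ has two components, interchanged by $\tau$, and $y_{(i,j)}$ is a locally constant function with values $\pm\frac12$.

For $A\in\cL$ we have $(V,C)\subset(O_A,O'_A)$, and we restrict $y_A$ to $C$.

\smallskip
\emph{Proof of {\rm(a)}.} By Lemma \ref{dual} the $t_A$, $A\in\cL$, form a basis of $H^*(V,C;\Z)$. They are coboundaries of integral classes, so the sequence
\begin{equation}\label{ses}
0\to H^*(V;\Z)\to H^*(C;\Z)\stackrel{\delta}{\to}H^{*+1}(V,C;\Z)\to0
\end{equation}
is exact. By Lemma \ref{basis}, the $x_I$ with $I\in\cK$ form a basis of $H^*(V;\Z)$, and the other $x_I$ vanish on $V$. This proves (a).

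\smallskip
\emph{Proof of {\rm(b)}.} Again let $A=(i_1,\dots,i_q)$ be arbitrary. If $i\in A$, then $x_i$ vanishes on $\Delta_A\cap O_A$, so $t_Ax_i=0$. If $i\notin A$, then $(O_A,O'_A)\subset(O_{(A,i)},O'_{(A,i)})$. Inside $\Delta_A\cap O_A$ the hypersurface $u_i=u_{i_1}$ is dual to $x_i$, because $u_{i_1}$ is finite there. Hence $t_{(A,i)}$ restricts to $t_Ax_i$. The class $y_Ax_i$ is anti-balanced, so ($**$) gives (b), already on $O'_A$. By iteration we also obtain
\begin{equation}\label{local}
y_{(i,j,A')}=y_{(i,j)}\,x_{A'}\qquad\text{on }O'_{(i,j)}.
\end{equation}

\emph{Proof of {\rm(c)}.} The first assertion is Lemma \ref{two}. All the classes involved are pulled back from subsets of the torus $S^{A\cup B}$, so we work in this torus. Put
$$O=O_A\cap O_B,\qquad O'=O-(\Delta_A\cup\Delta_B),\qquad k=|A|+|B|-4.$$
We claim that $y_Ay_B\in H^k(O';\Q)$ extends to $O$. Consider the Mayer--Vietoris sequence
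\begin{multline*}
H^{k+1}(O,O-\Delta_A)\oplus H^{k+1}(O,O-\Delta_B)\\
\to H^{k+1}(O,O')\to H^{k+2}(O,O-\Delta_{A\cup B}).
\end{multline*}
The submanifold $\Delta_{A\cup B}\cap O\cong\R$ has codimension $|A\cup B|-1$, while
$$k+2=|A\cup B|+|A\cap B|-2\ge|A\cup B|.$$
So the last group vanishes. Since $|A\cap B|\ge2$, we have $\Delta_A\cap O\cong\R\times S^{B-A}$. By the Thom isomorphism $H^*(O,O-\Delta_A)$ is balanced, and the same holds for $B$. Thus $H^{k+1}(O,O')$ is balanced. On the other hand $y_Ay_B$ is balanced, so its coboundary is anti-balanced and must vanish. This proves the claim.

The group $H^k(O;\Q)$ is spanned by the $x_I$ for which $I\subset A\cup B$ has $k=|A\cup B|+|A\cap B|-4$ elements and omits at least two elements of each of $A$ and $B$. If $|A\cap B|\ge3$ there is no such $I$, so $y_Ay_B=0$. In this case $x_{A'}x_{B'}=0$ too, since $A'$ and $B'$ intersect. If $|A\cap B|=2$ the only such set is $A'\cup B'$, so $y_Ay_B=c\,x_{A'}x_{B'}$ for some $c\in\Q$. On $O'_{(i,j)}\subset O'$ the class $x_{A'}x_{B'}$ is nonzero, and (\ref{local}) gives $c=y_{(i,j)}^2=\frac14$.

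\smallskip
\emph{Proof of {\rm(d)}.} We work in the torus $S^A$. The class $z-y_A$, with $z$ as above, has zero coboundary. Hence
$$z=y_A+\sum_{I\subset A,\ |I|=|A|-2}\gamma_Ix_I,\qquad\gamma_I\in\Q.$$
For $I=A-\{i,j\}$, evaluate this equation on the torus in $O'_{(i,j)}$ obtained by fixing two distinct finite values of $u_i$ and $u_j$. The left side gives an integer, and by (\ref{local}) the right side gives $\pm\frac12\pm\gamma_I$. So $\gamma_I\in\frac12+\Z$, and $z_A$ differs from $z$ by an integral combination of the $x_I$. Thus $z_A$ is an integral class with $\delta z_A=t_A$, and (d) follows from (\ref{ses}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
The term of (\ref{so}) with $s=2$ and $\mu=\{1,\dots,d-3\}$ has type I, with $k=d-1$ and $p-1=(d+1)(d-2)/2$. It is therefore enough to realize a given group
$$\Pi=\Z/q_1\oplus\dots\oplus\Z/q_f,\qquad f\ge1,\quad q_i\ge2,$$
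as a direct summand of $T_{d-1}$.

For a nonempty set $\Omega\subset\{0,1\}^r$, let $\cP_t(\Omega)$ be the group of all functions $\Omega\to\Z$ modulo those given by integer polynomials of degree $\le t$. Identify sets with their indicator vectors. The rows of $Q_k$ are then the squarefree monomials of degree less than $k$, viewed as functions on $\cM$. A matrix and its transpose have the same elementary divisors, so $T_k$ is isomorphic to the torsion subgroup of $\cP_{k-1}(\cM)$.

Call $\Omega$ \emph{flat} if it contains every vertex of the cube lying in its affine hull. Products of flat sets are flat.

For $q\ge2$ consider the cube whose coordinates are indexed by the $q$-element subsets $R\subset\{1,\dots,3q\}$. Let $\Omega_q=\{v_1,\dots,v_{3q}\}$, where the $R$-coordinate of $v_i$ is $1$ exactly when $i\in R$. The constant $1$ and the coordinate functions span the subgroup of $\Z^{3q}$ consisting of the vectors whose sum is divisible by $q$. Hence $\cP_1(\Omega_q)\cong\Z/q$.

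We check that $\Omega_q$ is flat. Suppose that $\sum\gamma_iv_i$ is a vertex of the cube and $\sum\gamma_i=1$. Then any $q$ of the $\gamma_i$ have sum $0$ or $1$. We may assume that $\gamma_1\ge\dots\ge\gamma_{3q}$. The sums of the first, the middle and the last $q$ terms must be $1,0,0$, which forces $\gamma_{q+1}=\dots=\gamma_{3q}=0$. Adding $q-1$ of these zeros to $\gamma_i$ shows that $\gamma_i\in\{0,1\}$ for $i\le q$. So the vertex is one of the $v_i$.

Let $\Omega_0=\{(1,0),(0,1)\}$ and consider the flat set
$$\Omega=\Omega_{q_1}\times\dots\times\Omega_{q_f}\times\Omega_0^{\,d-3}\subset\{0,1\}^r.$$
A function on a product $\Omega'\times\Omega''$ with chosen base points is uniquely the sum of a constant, of a function on each factor vanishing at the base point, and of a function vanishing on both axes. This shows that $\cP_1(\Omega')\oplus\cP_1(\Omega'')$ is a direct summand of $\cP_1(\Omega'\times\Omega'')$. A function on $\Omega'\times\Omega_0$ is uniquely of the form $g_0+\omega g_1$, where $\omega$ is the first coordinate of $\Omega_0$ and $g_0,g_1$ are functions on $\Omega'$. This shows that
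$$\cP_t(\Omega'\times\Omega_0)\cong\cP_t(\Omega')\oplus\cP_{t-1}(\Omega').$$
It follows that $\Pi$ is a direct summand of $\cP_{d-2}(\Omega)$.

It remains to realize $\Omega$ as the family $\cM$ of a length vector. All points of $\Omega$ have the same coordinate sum $\kappa$. We have $\kappa<r/2$, since the proportion of ones is $1/3$ in $\Omega_q$ and $1/2$ in $\Omega_0$. As $\Omega$ is flat, there is an affine function $\varphi(\omega)=\varphi_0+\sum\varphi_i\omega_i$ whose zeros in $\{0,1\}^r$ are exactly the points of $\Omega$. For a large number $\Lambda$ put
$$l_i=\Lambda+\varphi_i\quad(1\le i\le r),\qquad c=\Lambda\kappa-\varphi_0.$$
Then the $l_i$ are positive, their sum $l$ exceeds $2c$, and the solutions of $\sum l_i\omega_i=c$ in $\{0,1\}^r$ are exactly the points of $\Omega$. Finally put $n=r+2$, choose $l_{n-1}>l$, and let $l_n=l_{n-1}+l-2c$. The length $l_n$ is maximal and the set $\{n-1,n\}$ is long. For $L\subset\{1,\dots,r\}$ the set $L\cup\{n\}$ is median exactly when $l_L=c$. Thus $\cM=\Omega\times\{0\}$, and $\Pi$ is a direct summand of $T_{d-1}$.
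\end{proof}

\end{document}
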